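\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gll}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Le}{\mathbf{e}}
\newcommand{\Lf}{\mathbf{f}}
\newcommand{\Lh}{\mathbf{h}}

\title[The $\mathfrak{\lowercase{sl}}_2$-action on the skein lasagna module]{A short construction of the $\mathfrak{\lowercase{sl}}_2$-action on the equivariant skein lasagna module}

\begin{document}
\begin{center}
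Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Qi, Robert, Sussan, Wagner and Wedrich that $\sll_2$ acts on the equivariant skein lasagna module. A symmetry argument replaces all computations with Reidemeister moves, and it applies to the whole positive Witt algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Morrison, Walker and Wedrich \cite{MWW1} used Khovanov--Rozansky $\gll_N$-homology to attach a skein lasagna module to a smooth oriented 4-manifold with a link in its boundary. They later gave an equivariant version \cite{MWW2}. Qi, Robert, Sussan, Wagner and Wedrich \cite[Theorem 4.1]{QRSWW} showed that the equivariant module is a representation of $\sll_2$.

Their proof is the last step of a longer development. The action on foams was defined generator by generator in \cite{QRSW1}; one of the three operators had been found by Wang \cite{Wang}. It was carried to link homology in \cite{QRSW2}, using twists that go back to Khovanov and Rozansky \cite{KR}. The main labor there is Reidemeister invariance. The complex of each move is simplified by hand in a Verdier quotient, the relative homotopy category, while twists are tracked and slid through crossings. Gu\'erin and Roz treated the positive Witt algebra by the same method \cite{GR1}, and then reduced the case of colored links to the uncolored one \cite{GR2}.

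In this note we prove the theorem (Theorem~\ref{thm:main} below) without simplifying a complex or writing down a Reidemeister map. We assume only standard properties of link homology, none of which mentions a Lie algebra. The idea is as follows. The failure of a Reidemeister map to be equivariant is a polynomial in dots on the strands. This polynomial changes sign when the move is run backwards, and it is preserved by two rigid symmetries of foams. One of the symmetries reverses every second move and the other reverses every third move, so for these moves the polynomial is zero. The same symmetries show that the first moves cancel along a framed surface.

The rigidity of tangles that we use is due to Khovanov \cite{Kh} and Bar-Natan \cite[Section 8]{BN}. It appears for $\gll_N$ in \cite{ETW}, and in the presence of Lie algebra actions in \cite{QRSW2,GR2}. Our operators on foams are those of \cite{QRSW1}, written in closed form, and versions of Proposition~\ref{prop:cob} are in \cite{QRSW2,GR1}. What is new is the symmetry argument of Section~\ref{sec:reid}. It yields an action of the positive Witt algebra on the skein lasagna module, as was anticipated in \cite{QRSWW}.

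Section~\ref{sec:background} lists the facts that we assume. Section~\ref{sec:symmetries} constructs the action on link homology, and Section~\ref{sec:lasagna} proves the theorem. Section~\ref{sec:complements} matches the action with the two-parameter formulas of \cite{QRSWW} and describes what remains true when $2$ is not inverted.

\subsection{Conventions}

Fix $N\geq 1$. Let $R=\ZZ[E_1,\dots,E_N]$ be the ring of symmetric polynomials in $X_1,\dots,X_N$, with $\deg X_i=2$. Let $A=R[x]/\prod_i(x-X_i)$, which we identify with the ring of polynomials symmetric in $X_2,\dots,X_N$ by $x=X_1$. Tensor powers of $A$ are taken over $R$. We write $\Bbbk$ for a commutative ground ring and put $R_\Bbbk=R\otimes_\ZZ\Bbbk$.

Let $\g$ be the Lie algebra of vector fields $\xi=\xi(x)\partial_x$ with $\xi(x)\in\ZZ+2\ZZ[x]$. It acts diagonally on polynomials in any number of variables. If $\frac12\in\Bbbk$, then $\g\otimes\Bbbk$ is the positive Witt algebra $\Bbbk[x]\partial_x$. It contains $\sll_2$ as the span of
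\[
\Le=-\partial_x,\qquad \Lh=-2x\partial_x,\qquad \Lf=x^2\partial_x .
\]
Put
\[
\delta_\xi(x,y)=\frac{\xi(x)-\xi(y)}{2(x-y)}\in\ZZ[x,y],
\qquad
\omega_\xi=\sum_{j=2}^N\delta_\xi(X_1,X_j)\in A .
\]
Extending linearly, we have $\delta_\Le=0$, $\delta_\Lh=-1$ and $\delta_\Lf=\frac12(x+y)$.

A linear map $\xi\mapsto\theta_\xi$, into a commutative ring on which $\g$ acts by derivations, is \emph{flat} if $\theta_{[\xi,\eta]}=\xi\theta_\eta-\eta\theta_\xi$. Adding a flat map to an action that obeys the Leibniz rule gives another action. The map $\delta$ is flat, being half the logarithmic derivative of $x-y$. Hence any fixed linear combination of the $\delta_\xi(X_i,X_j)$ is flat, where $i=j$ is allowed.

\section{Background on foams and link homology}
\label{sec:background}

\subsection{Webs and foams}

We use the $\gll_N$-webs and foams of \cite{RW,ETW}. Webs lie in a disk. A foam $F\colon\Gamma_0\to\Gamma_1$ lies in the disk times $[0,1]$ and is vertical along the side. Each facet $f$ has a thickness $\ell(f)$ and may be decorated by a symmetric polynomial $P_f$ in $\ell(f)$ variables.

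A \emph{coloring} $c$ assigns to each facet a subset $c(f)\subset\{1,\dots,N\}$ of size $\ell(f)$. At a binding, the color of the thick facet must be the disjoint union of the colors of the two thin ones. Let $F_i$ be the union of the closed facets whose color contains $i$, and $F_{ij}$ the union of those whose color contains exactly one of $i,j$.

If $F$ is closed, then $F_i$ and $F_{ij}$ are closed orientable surfaces. The subsurface $F_i\cap F_j\subset F_i$ is bounded by circles of bindings, along which $i$ lies on one thin facet and $j$ on the other. Such a circle is positive or negative according to the cyclic order of the three facets around the oriented binding. Let $\theta^\pm_{ij}$ count the circles of each sign. The evaluation of Robert and Wagner \cite[Section 2]{RW} is
\begin{equation}\label{eq:eval}
\langle F\rangle=\sum_c(-1)^{\sum_i i\chi(F_i)/2+\sum_{i<j}\theta^+_{ij}}\;
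\frac{\prod_fP_f\bigl((X_i)_{i\in c(f)}\bigr)}{\prod_{i<j}(X_i-X_j)^{\chi(F_{ij})/2}}\ \in R .
\end{equation}

A \emph{closure} of $F$ is a closed foam $G_1\circ(F\cup\id_\Gamma)\circ G_0$, where $\Gamma$ is a web outside the disk. Morphisms between webs are $R$-linear combinations of foams, modulo those all of whose closures evaluate to zero. An element of $A$ placed on a facet of thickness one is called a \emph{dot}.

\subsection{Link homology}

A crossing has two resolutions: the oriented smoothing $I$, and the web $H$ with one edge of thickness two. The complex $C(T)$ of an oriented tangle diagram $T$ is the cube built from
\[
H\xrightarrow{\ \mathrm{unzip}\ }q^{-1}I\quad\text{(positive crossing)},
\qquad
qI\xrightarrow{\ \mathrm{zip}\ }H\quad\text{(negative crossing)},
\]
with $H$ in cohomological degree zero. For a link diagram $D$, the module $\KR(D)$ is the homology of $\mathrm{Hom}(\emptyset,C(D))\otimes_\ZZ\Bbbk$. Chain maps of all bidegrees are allowed, with the usual sign rule.

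We assume the following facts. The first three are standard properties of this construction, valid over $\ZZ$ \cite{RW,ETW}. The last two are needed to define the skein lasagna module; see \cite[Theorem 4.5]{ETW}, \cite[Section 4 and Theorem 5.2]{MWW1} and \cite[Theorems 2.1 and 2.2]{MWW2}.

\begin{itemize}
\item[(K1)] For a web consisting of $k$ disjoint arcs of thickness one, dots identify the endomorphism ring with $A^{\otimes k}$.
\item[(K2)] A dot on a tangle diagram slides through a crossing, up to homotopy.
\item[(K3)] If $T$ and $T'$ are the two sides of a Reidemeister move, there is a homogeneous homotopy equivalence $C(T)\to C(T')$.
\item[(K4)] A movie of a framed oriented cobordism $\Sigma$ induces a map $\KR(\Sigma)$. It is a composite of cups, caps, saddles, traces of planar isotopies and equivalences as in (K3), each extended by the identity outside a disk and suitably signed. These maps make $\KR$ a functor on framed oriented links in 3-spheres. Different diagrams of a link are identified by movies of isotopies.
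\item[(K5)] Remove finitely many 4-balls from the interior of a 4-ball. Let $\Sigma$ be a framed oriented surface in the remainder, with inner boundary links $L_i$ and outer boundary link $L$. It induces a map
\[
\KR(\Sigma)\colon\bigotimes\nolimits_i\KR(L_i)\longrightarrow\KR\Bigl(\bigsqcup\nolimits_iL_i\Bigr)\longrightarrow\KR(L),
\]
invariant under isotopy and compatible with gluing. The tensor product is over $R_\Bbbk$, and the first arrow places foams side by side. The second is the map (K4) of $\Sigma$, which becomes a link cobordism once the boundary spheres are tubed together away from $\Sigma$.
\end{itemize}

\section{Symmetries of link homology}
\label{sec:symmetries}

We work over $\ZZ$ until Section~\ref{sec:cob}.

\subsection{The action on foams}

The action comes from differentiating \eqref{eq:eval}. A \emph{weight} on an undecorated foam $F$ is a function from colorings to $\ZZ[X_1,\dots,X_N]$ that is an $R$-linear combination of functions $c\mapsto\prod_fP_f((X_i)_{i\in c(f)})$. By \eqref{eq:eval}, a weight $P$ determines a morphism $PF$. Weights form a ring, on which $\g$ acts through their values.

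For a colored foam $F\colon\Gamma_0\to\Gamma_1$, set
\[
\chi_{ij}(F)=\chi(F_{ij})-\chi(F_{ij}\cap\Gamma_0),
\qquad
\Omega_\xi(F)=\sum_{i<j}\chi_{ij}(F)\,\delta_\xi(X_i,X_j).
\]

\begin{lem}\label{lem:foam}
The function $\Omega_\xi(F)$ is a weight. The formula
\begin{equation}\label{eq:action}
\xi\cdot(PF)=\bigl(\xi P-\Omega_\xi(F)P\bigr)F
\end{equation}
defines an action of $\g$ on morphisms between webs. It obeys the Leibniz rule for multiplication by $R$, for composition and for planar gluing.
\end{lem}

\begin{proof}
Triangulate $F$ compatibly with its strata and its boundary. Near an open simplex $\Delta$ we see a single facet, the two thin facets of a binding, or the three thin facets of a singular vertex. Their colors, together with the complement of their union, partition $\{1,\dots,N\}$ into blocks. The simplex lies in $F_{ij}$ exactly when $i$ and $j$ are in different blocks. So each $\Delta\not\subset\Gamma_0$ contributes to $\Omega_\xi(F)$ the sum of $(-1)^{\dim\Delta}\delta_\xi(X_i,X_j)$ over such pairs. This is a fixed polynomial in the blocks, symmetric in each. It is a weight, because symmetric polynomials in the complementary block can be expressed over $R$ by symmetric polynomials in the other blocks.

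The map $\Omega(F)$ is flat, so \eqref{eq:action} is an action on formal sums of weighted foams. The Leibniz rules hold because $\chi_{ij}$ is additive under composition and planar gluing. For even $n$ we have
\[
\xi\,(X_i-X_j)^{-n/2}=-n\,\delta_\xi(X_i,X_j)\,(X_i-X_j)^{-n/2},
\]
so $\langle\xi\cdot G\rangle=\xi\langle G\rangle$ for closed $G$, one coloring at a time.

Now suppose that all closures of a combination $Z$ evaluate to zero, and apply $\xi$ to the equation $\langle G_1\circ(Z\cup\id)\circ G_0\rangle=0$. The terms containing $\xi\cdot G_0$ or $\xi\cdot G_1$ are combinations of closures of $Z$, so they vanish. Hence all closures of $\xi\cdot Z$ evaluate to zero, and the action descends to morphisms.
\end{proof}

On the elementary foams, $\chi_{ij}$ takes the following values.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
\text{position of } i,j & \chi_{ij}=1 & \chi_{ij}=-1\\ \hline
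\text{exactly one on the facet} & \text{cup, cap} & \text{saddle}\\
\text{one on each thin facet} & \text{digon-cup, digon-cap} & \text{zip, unzip}
\end{array}
\end{equation}
Indeed, in these cases $F_{ij}$ is a disk that meets the input in nothing, in a circle, or in two arcs. For all other pairs, and for associativity foams and traces of isotopies, $F_{ij}$ is a product and $\chi_{ij}=0$.

Thus in thickness one, $\xi$ multiplies a cup or a cap by the dot $-\omega_\xi$, and a saddle by $\omega_\xi$. It multiplies a zip or an unzip by $\delta_\xi(x_1,x_2)$, where $x_1,x_2$ are the dots $x$ on the two thin facets.

\subsection{Twists at crossings}

For a resolution $\Gamma$ of a tangle diagram, put
\[
\tau_\xi(\Gamma)=-\sum_p\operatorname{sign}(p)\,\delta_\xi(x_1,x_2)\in\End(\Gamma).
\]
Here $p$ runs over the crossings resolved as $I$, and $x_1,x_2$ sit on the two arcs at $p$. For a morphism $F\colon\Gamma_0\to\Gamma_1$ between resolutions of two diagrams, define
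\begin{equation}\label{eq:star}
\xi*F=\xi\cdot F+\tau_\xi(\Gamma_1)\circ F-F\circ\tau_\xi(\Gamma_0).
\end{equation}
Since $\tau$ is flat, this is again an action, and it obeys the same Leibniz rules. We apply it entrywise to maps $C(T)\to C(T')$.

The twists cancel the factor $\delta_\xi(x_1,x_2)$ on each zip and unzip of the cube, so $\xi*d=0$. By the Leibniz rule, $\xi*$ preserves chain maps and null-homotopic maps. It therefore acts on homotopy classes. Taking $T=\emptyset$ gives an action of $\g$ on $\KR(D)$ for each link diagram $D$. For a chain map $\phi$, the commutator $\xi\circ\phi-\phi\circ\xi$ on homology is induced by $\xi*\phi$.

\subsection{Reidemeister moves}
\label{sec:reid}

In this subsection, chain maps are taken up to homotopy. Let $T$ and $T'$ be the two sides of a Reidemeister move on $k$ strands. We identify their strands by their endpoints.

\begin{lem}[{cf.\ \cite{Kh,BN,ETW}}]\label{lem:rigid}
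Dots on the strands give an isomorphism $A^{\otimes k}\cong\End(C(T))$, and they commute with every chain map $C(T)\to C(T')$. The only homogeneous automorphisms of $C(T)$ are $\pm1$.
\end{lem}

\begin{proof}
By (K2) the dots can be placed at endpoints, where they commute with all foams. If one side of the move has no crossings, the isomorphism follows from (K1) and (K3). A side of the third move is obtained from three disjoint arcs by attaching three crossings in turn, each at two adjacent endpoints. Attaching a crossing takes dots to dots. It is an equivalence of homotopy categories, since by (K3) the opposite crossing undoes it. So the isomorphism again follows from (K1). Finally, $A^{\otimes k}$ is non-negatively graded with $\ZZ$ in degree zero, so its homogeneous units are $\pm1$.
\end{proof}

Fix $\xi\in\g$. The \emph{defect} of a homogeneous homotopy equivalence $\phi\colon C(T)\to C(T')$ is
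\[
\lambda(\phi)=\phi^{-1}\circ(\xi*\phi)\in A^{\otimes k}.
\]
Let $\psi\colon C(T')\to C(T)$ be any homogeneous homotopy equivalence. Then $\psi\phi=\pm1$, and so
\[
0=\xi*(\psi\phi)=\pm\bigl(\lambda(\psi)+\lambda(\phi)\bigr).
\]
In particular $\lambda(\phi)$ does not depend on $\phi$. We call it $\lambda(T,T')$, and we have shown that
\begin{equation}\label{eq:anti}
\lambda(T',T)=-\lambda(T,T').
\end{equation}

Draw tangles in the unit disk of the $(u,v)$-plane. Let $\rho T$ be the reflection of $T$ in the $u$-axis, and let $\sigma T$ be its rotation by $\pi$. In both cases we reverse all arrows, and the upper strand of each crossing stays on top. Thus $\rho$ changes the sign of every crossing, while $\sigma$ preserves it.

\begin{lem}\label{lem:sym}
Identifying each strand with its image, we have
\[
\lambda(\rho T',\rho T)=\lambda(T,T')=\lambda(\sigma T,\sigma T').
\]
\end{lem}

\begin{proof}
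We extend $\rho$ and $\sigma$ to foams. Let $\rho F$ be the image of $F$ under the rotation $(u,v,z)\mapsto(u,-v,1-z)$. A rotation does not change \eqref{eq:eval}, so $\rho$ is a well-defined contravariant functor. The compact 1-manifolds $F_{ij}\cap\Gamma_0$ and $F_{ij}\cap\Gamma_1$ have the same endpoints, hence the same Euler characteristic. So $\rho$ preserves $\chi_{ij}$ and commutes with \eqref{eq:action}. It exchanges source and target and changes the sign of $\tau$, so it also commutes with \eqref{eq:star}.

Let $\bar F$ be obtained by rotating $F$ by $\pi$ about the vertical axis and reversing the orientations of all facets and bindings. Put $\sigma F=(-1)^{\kappa(F)}\bar F$, where
\[
\kappa(F)=\sum_{i<j}\bigl(\chi(F_i\cap F_j)-\chi(F_i\cap F_j\cap\Gamma_0)\bigr).
\]
This integer does not depend on the coloring: a simplex $\Delta\not\subset\Gamma_0$ contributes $(-1)^{\dim\Delta}\binom{\ell}{2}$, where $\ell$ is the largest thickness adjacent to $\Delta$. (A foam with no coloring is zero.) It is additive under composition and planar gluing.

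For closed $F$, passing to $\bar F$ exchanges $\theta^+_{ij}$ and $\theta^-_{ij}$ and changes nothing else in \eqref{eq:eval}. The orientable surface $F_i\cap F_j$ has $\theta^+_{ij}+\theta^-_{ij}$ boundary circles, so this number has the parity of $\chi(F_i\cap F_j)$; compare \cite[Section 2]{RW}. Hence $\langle\sigma F\rangle=\langle F\rangle$, and $\sigma$ is a well-defined covariant functor. It preserves $\chi_{ij}$ and $\tau$, so it commutes with \eqref{eq:star}.

Both functors take dots to dots. They take the cube of $T$ to the cubes of $\rho T$ and $\sigma T$, up to signs on the edges; here $\rho$ exchanges zips with unzips and negates the grading shifts. Any two sign assignments that make the faces of a cube anticommute differ by signs at the vertices, and such signs commute with $\xi*$ and with dots. Now apply the two functors to the equation $\xi*\phi=\phi\circ\lambda(T,T')$. We find that $\rho\phi\colon C(\rho T')\to C(\rho T)$ and $\sigma\phi\colon C(\sigma T)\to C(\sigma T')$ both have defect $\lambda(T,T')$.
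\end{proof}

\begin{prop}\label{prop:reid}
Every second or third Reidemeister move has defect zero. There is an element $\mu_\xi\in A$ such that every first move that changes the writhe by $\epsilon=\pm1$ has defect $\epsilon\mu_\xi$.
\end{prop}

\begin{proof}
Planar isotopies do not affect defects, so we may draw each move as we like. The orientations of the strands are arbitrary throughout.

Draw a second move with each strand symmetric about the $u$-axis. Then $\rho$ fixes $T$, $T'$ and each oriented strand. Draw a third move with its strands along three diameters, one of them pushed slightly off the center. Then $\sigma$ exchanges $T$ and $T'$ and takes each oriented strand to itself. In both cases Lemma~\ref{lem:sym} and \eqref{eq:anti} give
\[
\lambda(T,T')=\lambda(T',T)=-\lambda(T,T').
\]
The group $A^{\otimes k}$ is torsion-free, so the defect is zero.

For the first move, let $T$ be the diameter along the $v$-axis, which is fixed by $\rho$ and $\sigma$. Let $T'$ be a positive curl, and put $\mu_\xi=\lambda(T,T')$. The symmetry $\sigma$ moves a curl to the other side of the strand and keeps its sign. So both positive curls are created with defect $\mu_\xi$. Applying $\rho$ shows that both negative curls are removed with defect $\mu_\xi$. The remaining cases follow from \eqref{eq:anti}.
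\end{proof}

\subsection{Link cobordisms}
\label{sec:cob}

Let $\Sigma$ be a framed cobordism, given by a movie between blackboard-framed diagrams. For a component $S$ of $\Sigma$ and $a\in A\otimes\Bbbk$, let $\KR(\Sigma;a_S)$ be the movie map with the dot $a$ inserted at a point of $S$ in some frame. The choice of point does not matter. Within a frame the dot slides by (K2), and it commutes with each elementary move once it lies outside the disk of that move.

\begin{prop}\label{prop:cob}
For every $\xi\in\g$,
\[
\xi\circ\KR(\Sigma)-\KR(\Sigma)\circ\xi=-\sum_S\chi(S)\,\KR\bigl(\Sigma;(\omega_\xi)_S\bigr).
\]
\end{prop}

\begin{proof}
Apply the Leibniz rule to the composite in (K4). A birth or a death on $S$ contributes the dot $-\omega_\xi$, and a saddle contributes $\omega_\xi$. These add up to $-\chi(S)\omega_\xi$.

By Proposition~\ref{prop:reid}, the Reidemeister moves contribute $(w_1-w_0)\mu_\xi$ on $S$, where $w_0$ and $w_1$ are the writhes of the sublinks at the two ends of $S$. Each $w_i$ is the linking number of that sublink with its push-off. The framing pushes $S$ off itself, so $w_0=w_1$.
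\end{proof}

Assume now that $\frac12\in\Bbbk$. Following \cite{QRSWW}, we allow a link to carry finitely many \emph{green dots}, each hollow or solid and each with a multiplicity $m\in\Bbbk$. A green dot adds to the action of $\xi$ the dot $m\alpha_\xi$ if it is hollow, and $m\beta_\xi$ if it is solid, where
\[
\alpha_\xi=\delta_\xi(x,x),\qquad\beta_\xi=2\omega_\xi-(N-1)\alpha_\xi .
\]
These maps are flat, so the result is an action. On $(\Le,\Lh,\Lf)$ they take the values $(0,-1,x)$ and $(0,1-N,E_1-x)$, which are the twists of \cite{QRSWW}.

\begin{dfn}
Let $S$ be a component of a surface with green-dotted boundary. Let $m_\circ(S)$ be the total multiplicity of hollow dots on its outgoing boundary minus that on its incoming boundary. Define $m_\bullet(S)$ in the same way for solid dots. The surface is \emph{admissible} if every component satisfies
\[
m_\circ(S)=\tfrac{N-1}{2}\chi(S),\qquad m_\bullet(S)=\tfrac12\chi(S).
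\]
\end{dfn}

\begin{cor}\label{cor:equiv}
For a green-dotted framed link $L$ in a 3-sphere, the action of $\g$ on $\KR(L)$ does not depend on the diagram. The maps in \textup{(K4)} and \textup{(K5)} are $\g$-equivariant whenever the surface is admissible.
\end{cor}

\begin{proof}
On each component $S$, the green dots add the dot $m_\circ(S)\alpha_\xi+m_\bullet(S)\beta_\xi=\chi(S)\omega_\xi$ to the commutator in Proposition~\ref{prop:cob}. So admissible cobordisms induce equivariant maps. The trace of an isotopy is admissible, which gives independence of the diagram. The first arrow in (K5) is equivariant by the Leibniz rule for planar gluing.
\end{proof}

\section{Skein lasagna module}
\label{sec:lasagna}

We keep the assumption $\frac12\in\Bbbk$, which is the standing convention of \cite{QRSWW}. Let $W$ be a smooth oriented 4-manifold, and let $L\subset\partial W$ be a green-dotted framed oriented link.

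Consider finitely many disjoint 4-balls $B_i$ in the interior of $W$, and a framed oriented surface $\Sigma$ properly embedded in the complement of their interiors. We ask that $\Sigma$ have outgoing boundary $L$, that its incoming boundary consist of green-dotted links $L_i\subset\partial B_i$, and that it be admissible. Put
\[
V(\Sigma)=\bigotimes\nolimits_i\KR(L_i),
\]
with the tensor product over $R_\Bbbk$. A \emph{lasagna filling} is such a surface together with a label in each $\KR(L_i)$.

The module $S_0^N(W,L;R_\Bbbk)$ of \cite[Section 4]{QRSWW} is the quotient of $\bigoplus_\Sigma V(\Sigma)$ by the relations $v=\Phi(v)$, for the following two kinds of maps $\Phi\colon V(\Sigma')\to V(\Sigma)$.
\begin{enumerate}
\item The surface $\Sigma'$ is isotopic to $\Sigma$ relative to $\partial W$, with the balls allowed to move, and $\Phi$ transports the labels.
\item The surface $\Sigma'$ is obtained from $\Sigma$ by inserting into one ball $B_i$ an admissible surface $\Sigma''$ as in (K5), and $\Phi=\id\otimes\KR(\Sigma'')$.
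\end{enumerate}

\begin{thm}\label{thm:main}
The formula
\[
\xi\cdot[\Sigma,\,r\,v_1\otimes\dots\otimes v_n]
=[\Sigma,\,(\xi r)\,v_1\otimes\dots\otimes v_n]
+\sum_{i=1}^n[\Sigma,\,r\,v_1\otimes\dots\otimes\xi v_i\otimes\dots\otimes v_n],
\]
for $r\in R_\Bbbk$ and $v_i\in\KR(L_i)$, defines an action of $\Bbbk[x]\partial_x$ on $S_0^N(W,L;R_\Bbbk)$. In particular, the $\sll_2$-action on link homology induces an $\sll_2$-action on the equivariant skein lasagna module.
\end{thm}

\begin{proof}
The action on each $\KR(L_i)$ obeys the Leibniz rule over $R_\Bbbk$, so the formula defines an action on each $V(\Sigma)$. By Corollary~\ref{cor:equiv}, every map $\Phi$ is equivariant. Hence $\xi(v-\Phi(v))=\xi v-\Phi(\xi v)$ is again a relation, and the action descends to the quotient.
\end{proof}

\section{Parameters and coefficients}
\label{sec:complements}

\subsection{The parameters \texorpdfstring{$t_1,t_2$}{t1, t2}}

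The formulas of \cite[Section 3]{QRSWW} depend on $t_1,t_2\in\Bbbk$. On decorations, cups, caps, saddles and associativity foams they involve no parameters, and by \eqref{eq:table} they agree with \eqref{eq:action}. The operator $\Le$ agrees with ours everywhere.

To state the other formulas, consider a binding whose left and right thin facets have variables $x_1,\dots,x_a$ and $y_1,\dots,y_b$, and put $\gamma(s_1,s_2)=\sum_{i,j}(s_1x_i+s_2y_j)$. Write $\gamma=\gamma(t_1,t_2)$ and $\bar\gamma=\gamma(1-t_1,1-t_2)$. In \cite{QRSWW}, the operator $\Lf$ multiplies a digon-cup, a digon-cap, a zip and an unzip by $-\gamma$, $-\bar\gamma$, $\bar\gamma$ and $\gamma$ respectively. The resolution $I$ is twisted by $-\gamma$ at a positive crossing and by $\bar\gamma$ at a negative one. The formulas for $\Lh$ are obtained by replacing each variable with $-1$.

For $t_1=t_2=\frac12$ this is exactly our action. The other values give nothing new.

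\begin{prop}\label{prop:param}
The action with parameters $t_1,t_2$ on the complex of a link diagram equals the action of Section~\ref{sec:symmetries} with two extra hollow dots at each crossing. They have multiplicities $\frac12-t_1$ on the left incoming edge and $\frac12-t_2$ on the right one. If $t_1+t_2=1$, the extra dots have no effect on homology.
\end{prop}

\begin{proof}
We treat $\Lf$; the case of $\Lh$ is the same. Put $\gamma_0=\gamma(\frac12-t_1,\frac12-t_2)$, and subtract our formulas from those above. The difference is $\gamma_0$ on a digon-cup or a zip, which creates a merge vertex. It is $-\gamma_0$ on a digon-cap or an unzip, which removes one. The sum of $\gamma_0$ over merge vertices is unchanged by associativity. So on a foam from $\emptyset$ to a resolution $\Gamma$, the differences telescope to the sum of $\gamma_0$ over the merge vertices of $\Gamma$, that is, over the crossings resolved as $H$. At a crossing resolved as $I$, the twists also differ by $\gamma_0$. This proves the first claim.

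Closed curves in the plane have algebraic intersection number zero. Hence each component enters crossings from the left as often as from the right. If $t_1+t_2=1$, its extra dots therefore cancel by (K2).
\end{proof}

If $t_1+t_2\neq1$, the extra dots depend on the diagram: a second move adds multiplicity $1-t_1-t_2$ to each of its strands. They must then be counted among the green dots of the link for the action to be independent of the diagram. With that understood, Theorem~\ref{thm:main} covers all $t_1,t_2$, and the representation does not depend on them. This settles a point left open in \cite[Remark 4.2]{QRSWW}.

\subsection{Integer coefficients}

The statement of \cite[Theorem 4.1]{QRSWW} names the ring $\ZZ[E_1,\dots,E_N]$, under the standing convention that $2$ is inverted. The convention cannot be dropped for $\Lf$. If $W$ is the 4-ball, $L$ is the unknot and $N\geq2$, then $\Lf$ multiplies the cup by $-\frac12((N-2)x+E_1)$, which is not in $A$.

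However, $\Le$, $\Lh$ and $2\Lf$ do act over $\ZZ$. Let $\widetilde S_0^N(W,L;R)$ be the module of \cite{MWW2}. It is defined as in Section~\ref{sec:lasagna}, with $\Bbbk=\ZZ$, no green dots and no admissibility condition. For a component $S$ of $\Sigma$ and $a\in A$, define $a_S[\Sigma,v]$ by puncturing $S$ with a small ball and labeling the resulting unknot by a cup with the dot $a$. In a 4-ball, (K5) merges this cup into $S$ by a saddle, so the puncture acts as the dot $a$ on $S$. In particular $a_Sb_S=(ab)_S$.

\begin{prop}
The Lie algebra $\g$ acts on $\widetilde S_0^N(W,L;R)$ by
\[
\xi\cdot[\Sigma,v]=[\Sigma,\xi v]-\sum_S\chi(S)\,(\omega_\xi)_S[\Sigma,v].
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cob}, isotopies induce equivariant maps, so the formula respects relation (1). For relation (2), the same proposition shows that $\xi\Phi(v)$ is $\Phi(\xi v)$ plus one term with the dot $-\chi(S'')\omega_\xi$ for each component $S''$ of $\Sigma''$. The Euler characteristic of a component of $\Sigma'$ is the sum of those of its pieces in $\Sigma$ and $\Sigma''$. So the formula takes the same value on $[\Sigma',v]$ and on $[\Sigma,\Phi(v)]$.

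A puncture lowers $\chi(S)$ by one, while $\xi$ changes its label $a$ to $\xi a-\omega_\xi a$. The two extra terms in $\omega_\xi$ cancel, and we get
\[
\xi\cdot\bigl(a_S[\Sigma,v]\bigr)=(\xi a)_S[\Sigma,v]+a_S\bigl(\xi\cdot[\Sigma,v]\bigr).
\]
The bracket relation now follows from the flatness of $\omega$.
\end{proof}

\begin{thebibliography}{QRSWW}

\bibitem[BN]{BN}
D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[ETW]{ETW}
M.~Ehrig, D.~Tubbenhauer and P.~Wedrich, \emph{Functoriality of colored link homologies}, Proc. Lond. Math. Soc. \textbf{117} (2018), 996--1040.

\bibitem[GR1]{GR1}
A.~Gu\'erin and F.~Roz, \emph{An action of the Witt algebra on Khovanov--Rozansky homology}, arXiv:2501.19096.

\bibitem[GR2]{GR2}
A.~Gu\'erin and F.~Roz, \emph{Symmetries of colored Khovanov--Rozansky homology}, arXiv:2610.13210.

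\bibitem[Kh]{Kh}
M.~Khovanov, \emph{An invariant of tangle cobordisms}, Trans. Amer. Math. Soc. \textbf{358} (2006), 315--327.

\bibitem[KR]{KR}
M.~Khovanov and L.~Rozansky, \emph{Positive half of the Witt algebra acts on triply graded link homology}, Quantum Topol. \textbf{7} (2016), 737--795.

\bibitem[MWW1]{MWW1}
S.~Morrison, K.~Walker and P.~Wedrich, \emph{Invariants of 4-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. \textbf{26} (2022), 3367--3420.

\bibitem[MWW2]{MWW2}
K.~Morrison, K.~Walker and P.~Wedrich, \emph{Invariants of surfaces in smooth 4-manifolds from link homology}, arXiv:2401.06600.

\bibitem[QRSW1]{QRSW1}
Y.~Qi, L.-H.~Robert, J.~Sussan and E.~Wagner, \emph{Symmetries of $\gll_N$-foams}, Quantum Topol. (2024), doi:10.4171/QT/215.

\bibitem[QRSW2]{QRSW2}
Y.~Qi, L.-H.~Robert, J.~Sussan and E.~Wagner, \emph{Symmetries of equivariant Khovanov--Rozansky homology}, arXiv:2306.10729.

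\bibitem[QRSWW]{QRSWW}
Y.~Qi, L.-H.~Robert, J.~Sussan, E.~Wagner and P.~Wedrich, \emph{Infinitesimal $\sll_2$-symmetries on the equivariant skein lasagna module}, arXiv:2604.02997.

\bibitem[RW]{RW}
L.-H.~Robert and E.~Wagner, \emph{A closed formula for the evaluation of foams}, Quantum Topol. \textbf{11} (2020), 411--487.

\bibitem[Wa]{Wang}
J.~Wang, \emph{On $\sll(N)$ link homology with mod $N$ coefficients}, arXiv:2111.02287.

\end{thebibliography}

\end{document}
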